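\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FT}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gd}{G^\vee}
\newcommand{\gd}{\mathfrak g^\vee}
\newcommand{\fj}{\mathfrak j}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

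\title{Rigidity of Arthur orbits by counting ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the rigidity theorem of Ciubotaru and Okada
for Arthur orbits, for all reductive groups, and hence of their
characterization of microlocal Arthur distributions. The proof rests on one
inequality for the ranks of the powers of two commuting graded matrices,
which is read off from a Jordan basis. In the adjoint representation, this
inequality forces the two orbits in the theorem to have the same dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The packets predicted by Arthur \cite{Arthur} can be approached through
endoscopy or, following Adams--Barbasch--Vogan \cite{ABV} and Vogan
\cite{Vog}, through characteristic cycles of perverse sheaves on a variety of
Langlands parameters. These cycles are hard to compute, so one would like
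formal properties that determine the resulting distributions.
Ciubotaru and Okada \cite{CO} found such properties for $p$-adic groups.
Their characterization combines the index formula and the Fourier transform
with a rigidity theorem for orbits. The purpose of this paper is to prove
that theorem by linear algebra.

\medskip

We begin with the geometric statement. Let $J$ be a complex linear algebraic
group with reductive identity component, and let $h$ be the neutral element
of an $\mathfrak{sl}_2$-triple in $\fj=\Lie J$. Write $\fj(r)$ for the
$r$-eigenspace of $\ad h$, and put
$$
 H=Z_J(h),\qquad V=\fj(2),\qquad V^-=\fj(-2).
$$
For $H$-orbits, $C\leq D$ stands for $C\subseteq\overline D$. Conormal
duality gives an involution $p$ of the set of orbits in $V$, recalled in
Section~\ref{subsec:duality}. An \emph{Arthur orbit} is one of the form
$He_1$, where $(e_1,h_1,f_1)$ and $(e_2,h_2,f_2)$ are commuting
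$\mathfrak{sl}_2$-triples in $\fj$, possibly zero, with $h_1+h_2=h$.

\begin{theorem}[Rigidity; {\cite[Theorems~1.1 and~4.2]{CO}}]\label{thm:rigidity}
If $C$ is an Arthur orbit and $D\subset V$ is an orbit with $C\leq D$ and
$p(C)\leq p(D)$, then $D=C$.
\end{theorem}

The group $J$ may be disconnected, so this covers every infinitesimal
parameter of Arthur type; see Section~\ref{subsec:parameters}.

Our proof is as follows. If $X$ and $Y$ are commuting operators of degrees
$2$ and $-2$ for a traceless grading operator $A$, then
\begin{equation}\label{eq:intro}
 2\sum_{k\geq1}k\,\bigl(\rank X^k+\rank Y^k\bigr)\leq\tr A^2.
\end{equation}
The pair $(\ad e_1,\ad f_2)$ attains this bound, so no rank can increase
when we pass to a commuting pair of larger orbits. The rank of $\ad x$ on
$\fj(0)$ is $\dim Hx$. Hence $\dim D=\dim C$.

\medskip

To state the consequence for packets, let $S_C$ and $T_C$ be the standard
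packet sum and the microlocal distribution of an orbit $C$, and let $\FT$ be
the Fourier involution. These are defined in Section~\ref{sec:distributions}.
Write $U_C$ and $U_{>C}$ for the spans of the $S_D$ with $D\geq C$ and with
$D>C$.

\begin{theorem}[Characterization; {\cite[Theorems~1.2 and~5.10]{CO}}]
\label{thm:characterization}
If $C$ is an Arthur orbit, then $U_C\cap\FT^{-1}U_{p(C)}=\CC T_C$, and $T_C$
is the only vector on this line congruent to $S_C$ modulo $U_{>C}$. With
integral spans in place of complex ones, the intersection is $\ZZ T_C$.
\end{theorem}

\medskip

For $\GL_n$, Theorem~\ref{thm:rigidity} is due to Cunningham--Ray \cite{CR}
for irreducible parameters and to Riddlesden \cite{Rid} in general.
Riddlesden uses the network description of multisegment duality \cite{KZ},
and Lo \cite{Lo} gave a second proof by an induction through the
M\oe glin--Waldspurger algorithm \cite{MW}. The same rigidity statement is
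used, independently of \cite{CO}, in the work of
Cunningham--Hazeltine--Liu--Lo--Ray--Xu on classical groups \cite{CHLLRX}.

The proof in \cite{CO} compares lengths of neutral elements. It draws on
the graded Jacobson--Morozov theorem, two theorems of Gunnells--Sommers on
Dynkin elements \cite[Proposition~3.2 and Corollary~3.3]{GS}, a lemma of
Vinberg comparing graded and ambient orbits \cite[\S2.3]{Vin}, and the
determination of the dual of an Arthur orbit in \cite[\S6]{CFMMX}. We use
none of these, and no algorithm for the duality. Our tools are the Jordan
normal form, the weights of $\mathfrak{sl}_2$-modules, and semicontinuity of
rank. The dual of an Arthur orbit comes out as a corollary.

We owe to \cite{CO} the plan of finding a conormal inequality that is sharp
on Arthur orbits, and \eqref{eq:intro} is their norm bound in another form
(Remark~\ref{rem:norm}). The simplification lies in expressing it through
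ranks: it can then be proved by counting, and strict monotonicity is
immediate in the adjoint representation. The comparison of strings in our
count is the familiar relation ``precedes'' for segments \cite{MW}, and our
rank estimate is a cut bound of the kind found in \cite{KZ}. Hazeltine--Lo
\cite[\S2]{HL} have also studied conormal duality through ranks in a
representation of the dual group. The passage from
Theorem~\ref{thm:rigidity} to Theorem~\ref{thm:characterization} is that of
\cite{CO}. We do not revisit their classification results or their results
on special pieces.

\medskip

Section~\ref{sec:setup} recalls the definitions. Section~\ref{sec:ranks}
contains the whole proof of rigidity, and Section~\ref{sec:distributions}
draws the consequences for distributions.

\section{Parameters, gradings, and conormal duality}\label{sec:setup}

Fix a homomorphism $\varphi:\SL_2\to J$ with $d\varphi(\diag(1,-1))=h$. We
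have $\Lie H=\fj(0)$. For commuting triples with $h_1+h_2=h$, the elements
$e_i$ lie in $V$ and the elements $f_i$ lie in $V^-$.

\subsection{Parameter varieties}\label{subsec:parameters}
Let $G$ be a quasi-split connected reductive group over a $p$-adic field
$F$, and let $\psi:W_F\times\SL_2\times\SL_2\to{}^LG$ be an Arthur
parameter. Put $\tau=\psi|_{W_F}$, let $\varphi$ be the restriction of
$\psi$ to the diagonal $\SL_2$, and take $J=Z_{\Gd}(\tau(W_F))$. As $\tau$
is bounded, $J^\circ$ is reductive. The infinitesimal parameter of $\psi$ is
$\lambda(w)=\tau(w)|w|^{h/2}$.

The eigenvalues of $\Ad\lambda(w)$ on $\gd(r)$ have absolute value
$|w|^{r/2}$. Thus $\lambda$ determines the grading of $\gd$, hence
$h\in[\gd,\gd]$, and hence $\tau$. It follows that
$$
 Z_{\Gd}(\lambda(W_F))=H,\qquad
 \{x\in\gd:\Ad(\lambda(w))x=|w|^{\pm1}x\text{ for all }w\}=\fj(\pm2);
$$
compare \cite[\S5.3]{CFMMX}. So $V$ is Vogan's parameter variety at
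$\lambda$. Every Arthur parameter with infinitesimal parameter $\lambda$
gives two commuting triples in $\fj$ with $h_1+h_2=h$, and its orbit in $V$
is the Arthur orbit $He_1$.

\subsection{Dual orbits}\label{subsec:duality}
The group $H$ has finitely many orbits in $V$ and in $V^-$. A $J$-invariant
symmetric form, nondegenerate on $[\fj,\fj]$, identifies $V^-$ with the
linear dual of $V$. The conormal space to $Hx$ at $x$ then consists of the
$y\in V^-$ with $[x,y]=0$. The Piasetski dual \cite{Pia} of an orbit
$C\subset V$ is the unique orbit $C^*\subset V^-$ for which
$$
 \overline{\{(x,y)\in C\times V^-:[x,y]=0\}}
 =\overline{\{(x,y)\in V\times C^*:[x,y]=0\}}.
$$
For disconnected $H$, this is obtained by taking unions of
$H^\circ$-orbits. Call this closed set $\Lambda_C$. Both sets under the
closure signs are open and dense in $\Lambda_C$, so
\begin{equation}\label{eq:conormal}
 \Lambda_C\subseteq\overline C\times\overline{C^*},\qquad
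 \Lambda_C\cap(C\times C^*)\ne\varnothing.
\end{equation}

The element
$n=\varphi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ sends
$h$ to $-h$. It therefore normalizes $H$ and interchanges $V$ and $V^-$.
Define $p(C)=\Ad(n)C^*$. This is an involution, because $n^2\in H$ and the
condition $[x,y]=0$ is symmetric and $\Ad(n)$-invariant. Since $\Ad(n)$ is a
linear isomorphism,
\begin{equation}\label{eq:p-order}
 p(C)\leq p(D)\quad\Longleftrightarrow\quad C^*\leq D^*.
\end{equation}

\section{Rank bounds and rigidity}\label{sec:ranks}

\subsection{Rank sums}
For a nilpotent endomorphism $X$ of a finite-dimensional complex vector
space, put
$$
 N(X)=2\sum_{k\geq1}k\,\rank X^k.
$$
A Jordan block of size $d$ contributes
\begin{equation}\label{eq:block}
 2\sum_{k=1}^{d-1}k(d-k)=\frac{d^3-d}{3}=\sum_{i=0}^{d-1}(2i-d+1)^2,
\end{equation}
the sum of the squares of the weights of the $d$-dimensional simple
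$\mathfrak{sl}_2$-module.

If the space is graded and $X$ is homogeneous, there is a homogeneous Jordan
basis, that is, a basis made of \emph{strings} $v,Xv,\dots,X^{d-1}v$ with
$v$ homogeneous and $X^dv=0$. We recall why. If $X^d=0\ne X^{d-1}$, choose a
homogeneous vector $v$ and a homogeneous linear form $\ell$ with
$\ell(X^{d-1}v)\ne0$. The common kernel of the forms $\ell\circ X^i$,
$i\geq0$, is a graded $X$-stable complement to the span of the string of
$v$, and we conclude by induction.

\subsection{The rank inequality}

\begin{theorem}\label{thm:inequality}
Let $A,X,Y$ be endomorphisms of a finite-dimensional complex vector space.
Suppose that $A$ is diagonalizable with integer eigenvalues and trace zero,
and that
$$
 [A,X]=2X,\qquad [A,Y]=-2Y,\qquad [X,Y]=0.
$$
Then $N(X)+N(Y)\leq\tr A^2$.
\end{theorem}

\begin{proof}
Grade the space by $A$, and choose a homogeneous Jordan basis for $X$. For a
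basis vector $u$, let $c(u)\in\ZZ$ be the midpoint of the degrees in its
string. A string of $d$ vectors with midpoint $c$ has degrees $c+(2i-d+1)$,
$0\leq i<d$. By \eqref{eq:block},
\begin{equation}\label{eq:midpoints}
 \sum_u c(u)=\tr A=0,\qquad \sum_u c(u)^2=\tr A^2-N(X).
\end{equation}

We claim that $c(u')\leq c(u)-2$ for every basis vector $u'$ occurring in
$Yu$. Since $Y$ commutes with $X$, we may assume that $u$ is the first
vector of its string. Let this string have $d$ vectors, in degrees from
$\alpha$ to $\beta$. Then $Yu$ has degree $\alpha-2$ and is killed by $X^d$.
The same holds for $u'$, because $X^d$ is injective on the set of basis
vectors that it does not kill. So the string through $u'$ begins in degree
at most $\alpha-2$ and ends in degree at most $\alpha-2+2(d-1)=\beta-2$.
This proves the claim.

Consequently $Y^k$ maps the span of the $u$ with $c(u)<k$ into the span of
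those with $c(u)<-k$, and
$$
 \rank Y^k\leq\#\{u:c(u)\geq k\}+\#\{u:c(u)<-k\}.
$$
Multiply by $2k$ and sum over $k\geq1$. A vector with $c(u)=c$ contributes
$2\sum_{k=1}^{c}k$ to the right side if $c\geq0$, and $2\sum_{k=1}^{-c-1}k$
if $c<0$. In both cases this is $c^2+c$. By \eqref{eq:midpoints},
\[
 N(Y)\leq\sum_u\bigl(c(u)^2+c(u)\bigr)=\tr A^2-N(X).\qedhere
\]
\end{proof}

\subsection{Rigidity}
Fix commuting triples $(e_i,h_i,f_i)$ in $\fj$ with $h_1+h_2=h$. All ranks
and traces in the next proof are taken on $\fj$.

\begin{theorem}\label{thm:pairs}
Let $x\in V$ and $y\in V^-$ commute. If $e_1\in\overline{Hx}$ and
$f_2\in\overline{Hy}$, then $Hx=He_1$ and $Hy=Hf_2$.
\end{theorem}

\begin{proof}
By \eqref{eq:block}, $N(\ad e_1)=\tr(\ad h_1)^2$ and
$N(\ad f_2)=\tr(\ad h_2)^2$. The product $\ad h_1\ad h_2$ has trace zero,
since it is the commutator of $\ad e_1$ and $\ad f_1\ad h_2$. Thus
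Theorem~\ref{thm:inequality}, with $A=\ad h$, gives
\begin{equation}\label{eq:sharp}
 N(\ad x)+N(\ad y)\leq\tr(\ad h)^2=N(\ad e_1)+N(\ad f_2).
\end{equation}

For $z$ in $V$ or $V^-$, the number $N(\ad z)$ is a combination with
positive coefficients of the ranks of $(\ad z)^k$ on the spaces $\fj(r)$,
for $k\geq1$ and $r\in\ZZ$. Each such rank is $H$-invariant and lower
semicontinuous. Its value at $e_1$ is therefore at most its value at $x$,
and its value at $f_2$ is at most its value at $y$. By \eqref{eq:sharp}, all
these inequalities are equalities. The case $k=1$, $r=0$ reads
$$
 \dim Hx=\dim[\fj(0),x]=\dim[\fj(0),e_1]=\dim He_1.
$$
The boundary of an orbit has smaller dimension than the orbit, so $Hx=He_1$.
In the same way, $Hy=Hf_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $C=He_1$. Since $[e_1,f_2]=0$, we have $(e_1,f_2)\in\Lambda_C$. Hence
$f_2\in\overline{C^*}\subseteq\overline{D^*}$, by \eqref{eq:conormal} and
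\eqref{eq:p-order}; also $e_1\in\overline D$. By \eqref{eq:conormal} there
is a commuting pair $(x,y)\in D\times D^*$, and Theorem~\ref{thm:pairs}
gives $D=C$.
\end{proof}

\begin{corollary}[Dual of an Arthur orbit; compare {\cite[\S6]{CFMMX}}]
\label{cor:dual}
If $C=He_1$, then $C^*=Hf_2$ and $p(C)=He_2$.
\end{corollary}

\begin{proof}
For the first equality, take $D=C$ in the preceding proof and use the other
conclusion of Theorem~\ref{thm:pairs}. The Weyl element $n'$ of the triple
$(e_1+e_2,h,f_1+f_2)$ sends $h$ to $-h$ and $f_2$ to $-e_2$. So $n'\in Hn$
and $p(C)=H(-e_2)$. Finally, $\varphi(\diag(t,t^{-1}))\in H$ multiplies $V$
by $t^2$, so $H(-e_2)=He_2$.
\end{proof}

\begin{remark}\label{rem:norm}
In the setting of Section~\ref{subsec:parameters}, let $\ad$ act on $\gd$
instead of $\fj$. If $h_x$ is a neutral element for $x$, then
\eqref{eq:block} shows that $N(\ad x)$ is the squared Killing length of
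$h_x$. Theorem~\ref{thm:inequality} thus yields the norm bound
\cite[Theorem~4.1]{CO}, and the equality in \eqref{eq:sharp}, with
Corollary~\ref{cor:dual}, yields the norm identity in
\cite[Theorem~4.2]{CO}. The midpoints $c(u)$ play the role of the
eigenvalues of $h-h_x$ in their proof.
\end{remark}

\section{Microlocal distributions and reconstruction}\label{sec:distributions}

\subsection{The index formula and Fourier transform}
Let $\mathscr R=\Hom(K_0(\Perv_H(V)),\CC)$. For $P\in\Perv_H(V)$, let
$m_C(P)$ be the multiplicity of $\Lambda_C$ in the characteristic cycle of
$P$. Define $S_C,T_C\in\mathscr R$ by
$$
 S_C(P)=\chi(P_x)\quad(x\in C),\qquad T_C(P)=(-1)^{\dim C}m_C(P).
$$
Section~\ref{subsec:characters} identifies these with distributions. The
$S_C$ are linearly independent, since their values on the sheaves
$\IC(\overline D,\CC)$ form a triangular matrix with diagonal entries
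$\pm1$.

We need two classical theorems. The first is Kashiwara's index formula
\cite{Kas}; see also \cite[Theorem~1.31]{ABV}. It states that
\begin{equation}\label{eq:index}
 S_C=T_C+\sum_{D>C}E_{CD}T_D,
\end{equation}
where $E_{CD}\in\ZZ$ is the value on $C$ of the local Euler obstruction of
$\overline D$.

The second concerns the Fourier transform of sheaves that are monodromic for
scaling, as all $H$-equivariant sheaves on $V$ are. It is an equivalence
$\mathfrak F:\Perv_H(V)\to\Perv_H(V^-)$ which preserves characteristic
cycles, that is, $m_{C^*}(\mathfrak FP)=m_C(P)$; see
\cite[Theorem~3.2]{HK} and \cite[\S7]{Bry}. Following $\mathfrak F$ by
transport along $\Ad(n)$ gives an autoequivalence $\FT$ of $\Perv_H(V)$ with
$m_{p(C)}(\FT P)=m_C(P)$. It acts invertibly on $\mathscr R$ by
$(\FT T)(P)=T(\FT P)$. Since $p^2=1$,
\begin{equation}\label{eq:fourier}
 \FT T_C=\pm T_{p(C)}.
\end{equation}

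\subsection{The canonical line}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
By \eqref{eq:index}, the $T_D$ are linearly independent, those with
$D\geq C$ form a basis of $U_C$, and $T_C\equiv S_C\pmod{U_{>C}}$. By
\eqref{eq:fourier}, those with $p(D)\geq p(C)$ form a basis of
$\FT^{-1}U_{p(C)}$. The intersection is spanned by the $T_D$ common to the
two bases, and Theorem~\ref{thm:rigidity} leaves only $T_C$. Since
$S_C\notin U_{>C}$, no other multiple of $T_C$ satisfies the congruence. The
change of basis \eqref{eq:index} is integral and unitriangular, so the same
argument works over $\ZZ$.
\end{proof}

\begin{corollary}[Reconstruction; {\cite[Theorem~5.4]{CO}}]
For each orbit $B$, let $\mu_B=\sum_{D\geq B}L_{BD}S_D$ with
$L_{BB}=(-1)^{\dim B}$. Suppose that $\mu_{p(B)}(\FT P)=\mu_B(P)$ for all
$B$ and $P$. If $C$ is an Arthur orbit, then $\mu_C=m_C$. In particular, the
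row $(L_{CD})_D$ is uniquely determined.
\end{corollary}

\begin{proof}
We have $\mu_C\in U_C$ and $\FT\mu_C=\mu_{p(C)}\in U_{p(C)}$.
Theorem~\ref{thm:characterization} and the value of $L_{CC}$ give
$\mu_C=(-1)^{\dim C}T_C=m_C$.
\end{proof}

\subsection{Passage to characters}\label{subsec:characters}
Return to Section~\ref{subsec:parameters}. Index the simple objects $P_a$ of
$\Perv_H(V)$ by pairs $a=(C_a,\mathcal L_a)$ consisting of an orbit and an
irreducible equivariant local system on it. Put $d_a=\dim C_a$, and let
$s_{ba}$ be the alternating multiplicity of $\mathcal L_b$ in the cohomology
sheaves of $P_a|_{C_b}$.

As in \cite{CO}, the interpretation by characters assumes an enhanced local
Langlands correspondence. It attaches to $a$ a pure inner form $\delta_a$,
with Kottwitz sign $\varepsilon_a$, and an irreducible representation
$\pi_a$ of that form, with standard module $I_a$. We use only the first two
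parts of \cite[Hypothesis~2.3]{CO}:
\begin{enumerate}
\item $Z(\Gd)^{W_F}$ acts on $\mathcal L_a$ by the Kottwitz character of
$\delta_a$;
\item the characters satisfy
$\Theta_{I_b}=\sum_{a:\,\delta_a=\delta_b}(-1)^{d_a}s_{ba}\Theta_{\pi_a}$.
\end{enumerate}
Identify $\bigoplus_a\CC\Theta_{\pi_a}$ with $\mathscr R$ by letting
$\Theta_{\pi_a}$ take the value $\varepsilon_a(-1)^{d_a}$ on $P_a$ and the
value $0$ on the other simple objects. By (1), $s_{ba}=0$ when
$\delta_a\ne\delta_b$. Then (2) gives
$\varepsilon_b\Theta_{I_b}(P_a)=s_{ba}$ for all $a$ and $b$. Since
$S_C(P_a)=\sum_{b:\,C_b=C}\rank(\mathcal L_b)\,s_{ba}$, we obtain
$$
 S_C=\sum_{b:\,C_b=C}\varepsilon_b\rank(\mathcal L_b)\,\Theta_{I_b},\qquad
 T_C=\sum_a\varepsilon_a(-1)^{d_a-\dim C}m_C(P_a)\,\Theta_{\pi_a}.
$$
These are the standard packet sum and the normalized microlocal character of
\cite{Vog,CO}, and our operator $\FT$ on $\mathscr R$ is the Fourier
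involution of \cite{CO}. Thus Theorem~\ref{thm:characterization} holds for
distributions across all pure inner forms.

\end{document}
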